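\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\OO}{\mathbf{O}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\JJ}{\mathbf{J}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Graded multiplicities of fusion products]
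{Graded Multiplicities of Fusion Products\\ via Khovanov-Lauda-Rouquier Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a formula for the graded multiplicities in the Feigin-Loktev fusion
product of two integrable highest weight modules over any symmetrizable
Kac-Moody algebra. The degrees in which a component occurs are the exponents
of the elementary divisors, at $q=1$, of a principal submatrix of the inverse
graded Cartan matrix of a Khovanov-Lauda-Rouquier algebra. They can also be
read from an explicit matrix of $q$-counts of permutations. The graded
character of the PBW filtration is a special case.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{fusion product} of Feigin and Loktev \cite{FL99} is a graded
degeneration of a tensor product. Let $\g$ be a symmetrizable Kac-Moody
algebra and let $V(\lambda)$ denote the irreducible module with dominant
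integral highest weight $\lambda$. The fusion product $V(\lambda)*V(\mu)$
refines the multiplicity of $V(\nu)$ in $V(\lambda)\otimes V(\mu)$ to a
polynomial $c_{\lambda\mu}^\nu(t)$. For $\mu$ large, these polynomials are the
graded weight multiplicities of the \emph{PBW filtration} on $V(\lambda)$.

The problem of determining the graded multiplicities goes back to \cite{FL99}.
For Kirillov-Reshetikhin modules they are given by fermionic formulas, by the
work of Ardonne and Kedem \cite{AK07} and of Di Francesco and Kedem
\cite{DK08}. Barth and Kus \cite{BK22} studied two irreducible factors in rank
two. Feigin, Fourier and Littelmann \cite{FFL11a,FFL11b} computed the PBW
filtration in types $A$ and $C$ by means of lattice polytopes. All of these
results use special features of the type or of the highest weights.

The aim of this paper is a formula which holds for \emph{all} symmetrizable
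$\g$ and \emph{all} $\lambda,\mu,\nu$. Write $\nu=\lambda+\mu-\beta$, let $n$
be the height of $\beta$, and let $I^\beta$ be the set of words
$\ii=(i_1,\dots,i_n)$ with $\sum_k\alpha_{i_k}=\beta$. For
$\ii,\jj\in I^\beta$ put
\begin{equation}\label{eq:M}
M_{\ii\jj}(q)=\sum_{\substack{w\in S_n\\ j_{w(k)}=i_k\ \forall k}}\
\prod_{\substack{k<l\\ w(k)>w(l)}}q^{-(\alpha_{i_k}|\alpha_{i_l})}.
\end{equation}
Set $\lambda_i=\langle h_i,\lambda\rangle$. We call a word \emph{forbidden}
if, for some $i$, it begins with $\lambda_i+1$ letters $i$ or ends with
$\mu_i+1$ letters $i$. Let $P_\beta(t)$ be the coefficient of $e^\beta$ in
$\prod_{\alpha>0}(1-te^\alpha)^{-\dim\g_\alpha}$.

The first form of our result (Theorem~\ref{thm:words}) is
$$c_{\lambda\mu}^\nu(t)=P_\beta(t)-\sum_{k\ge0}m_k\,t^{n-k},$$
where $m_k$ is the number of elementary divisors $(q-1)^k$, over the local ring
at $q=1$, of the matrix $(M_{\ii\jj}(q))$ with $\ii$ and $\jj$ forbidden.

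The second form involves no subtraction. Let $C(q)$ be the graded Cartan matrix
of the Khovanov-Lauda-Rouquier algebra $R(\beta)$. Let $X(q)$ be the principal
submatrix of $C(q)^{-1}$ indexed by the simple modules whose characters contain
no forbidden word. We prove the following (Theorem~\ref{thm:KLR} and
Corollary~\ref{cor:sig}).
\begin{enumerate}[(1)]
\item If $(q-1)^{d_1},\dots,(q-1)^{d_c}$ are the elementary divisors of $X(q)$
at $q=1$, then $c_{\lambda\mu}^\nu(t)=t^{d_1}+\dots+t^{d_c}$.
\item For real $q>1$ close to $1$, the signature of $X(q)$ is
$c_{\lambda\mu}^\nu(-1)$.
\end{enumerate}
In particular, the submatrix indexed by the simple modules of the cyclotomic
quotient $R^\lambda(\beta)$ gives the PBW-graded character of $V(\lambda)$
(Corollary~\ref{cor:PBW}).

\medskip
Both formulas come from a description of the fusion filtration in terms of the
braiding (Theorem~\ref{thm:mon}). Start in the Cartan component of
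$V(\lambda)\otimes V(\mu)$, let an auxiliary module travel once around
$V(\lambda)$, and apply a homomorphism $\phi$ to $V(\nu)$. The resulting map
vanishes at $q=1$ to order at least $d$ for every auxiliary module if and only
if $\phi$ kills the $(d-1)$-st step of the fusion filtration. We deduce that
the fusion filtration is the Jantzen filtration, at $q=1$, of the inverse of
Lusztig's bilinear form (Theorem~\ref{thm:jantzen}).

\medskip
When no word is forbidden, the relation between this form and the PBW degree is
known. It is an instance of Drinfeld's duality principle \cite{Dr87}, and in
finite type it follows from the orthogonality of PBW bases \cite{Lus93}. Denham
and Hanlon \cite{DH97} proved an analogue for Varchenko matrices. The new point
is that the relation survives the passage to the multiplicity space. This is
not formal, because that space varies with $q$, and its variation could lower
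the orders of vanishing. We control it with the Drinfeld-Kohno theorem of
Etingof and Kazhdan \cite{EK08}, counting Casimir tensors as one counts chords
in the theory of finite type invariants \cite{BN95}. A different quantum
analogue of the PBW filtration, in which the root vectors receive unequal
degrees, was constructed in \cite{FFR16}.

Our formulas are linear-algebraic. They do not provide a combinatorial rule
such as the polytopes of \cite{FFL11a,FFL11b}. Nor do they decide the
conjecture of Chari, Fourier and Sagaki \cite{CFS14} on inclusions of tensor
products, which Speyer \cite{Spe26} proved in type $A$.

\medskip
Sections~2 and 3 collect what we need about fusion products and quantum groups.
In Section~4 we compute the leading term of the monodromy. Section~5 treats the
Jantzen filtration, and Section~6 derives the formulas above.

\section{Fusion products and the PBW filtration}

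Let $\g=\n^-\oplus\h\oplus\n^+$ be the complex Kac-Moody algebra of a
symmetrizable generalized Cartan matrix $(a_{ij})_{i,j\in I}$, with Chevalley
generators $e_i,f_i$ and simple coroots $h_i$. Fix a non-degenerate invariant
form with $(\alpha_i|\alpha_j)=s_ia_{ij}$ for positive integers $s_i$. Let
$P^+$ be the set of dominant integral weights and let $v_\lambda$ be a highest
weight vector of $V(\lambda)$. Write $U^-=U(\n^-)$. Its weight space of weight
$-\beta$ is $U^-_\beta$, and $U^-_{\le d}$ is the span of the products of at
most $d$ elements of $\n^-$.

Throughout, $\lambda,\mu,\nu\in P^+$, and $\beta=\lambda+\mu-\nu$ is a sum of
$n$ simple roots. We put
$$V=V(\lambda)\otimes V(\mu),\qquad H=\Hom_\g(V,V(\nu)).$$
The current algebra $\g\otimes\C[z]$ acts on $V$ by evaluation at two distinct
points, and the degree in $z$ filters $V$ starting from
$v_\lambda\otimes v_\mu$. An affine change of $z$ moves the points to $1$ and
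$0$. The filtration then takes the following form.

\begin{Def}[\cite{FL99}]
The \emph{fusion filtration} is the chain of $\g$-submodules
$$V_{-1}=0,\qquad V_0=U(\g)(v_\lambda\otimes v_\mu),\qquad
V_d=V_{d-1}+(\g\otimes1)V_{d-1}\quad(d\ge1).$$
We set $V(\lambda)*V(\mu)=\bigoplus_dV_d/V_{d-1}$ and
$c_{\lambda\mu}^\nu(t)=\sum_d[V_d/V_{d-1}:V(\nu)]\,t^d$.
\end{Def}

For $\ii\in I^\beta$ put $f_\ii=f_{i_n}\cdots f_{i_1}$. Let
$J\subset U^-_\beta$ be the span of the $f_\ii$ with $\ii$ forbidden. Define
$$S=\{\xi\in(U^-_\beta)^*\mid \xi(J)=0\},\qquad
S^d=\{\xi\in S\mid \xi(U^-_\beta\cap U^-_{\le d-1})=0\}.$$
For $\phi\in H$ define $\xi_\phi\in(U^-_\beta)^*$ by
$\phi(uv_\lambda\otimes v_\mu)=\xi_\phi(u)v_\nu$. Part (a) of the next lemma is
classical (cf.\ \cite{PRV67}).

\begin{Lem}\label{lem:classical}\hfill
\begin{enumerate}[{\rm(a)}]
\item The map $\phi\mapsto\xi_\phi$ is an isomorphism from $H$ onto $S$.
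\item We have $\phi(V_{d-1})=0$ if and only if $\xi_\phi\in S^d$.
\item We have $c_{\lambda\mu}^\nu(t)=\sum_d\dim(S^d/S^{d+1})\,t^d$.
\end{enumerate}
\end{Lem}

\begin{proof}
By \cite[Corollary 10.4 and Theorem 10.7]{Kac90}, we have
$V(\lambda)=U^-/\sum_iU^-f_i^{\lambda_i+1}$, and $V$ is a direct sum of
irreducible highest weight modules. Hence $H$ is dual to the $\nu$-weight space
of $V/\n^-V$. Regard $V(\mu)$ as a right $U^-$-module through the antipode.
Then
$$V/\n^-V\simeq V(\mu)\otimes_{U^-}V(\lambda)\simeq
U^-\Big/\Bigl(\sum_iU^-f_i^{\lambda_i+1}+\sum_if_i^{\mu_i+1}U^-\Bigr),$$
and $u\in U^-$ corresponds to $uv_\lambda\otimes v_\mu$. This proves (a).

Since the diagonal copy of $\g$ normalizes $\g\otimes1$, we have
$V_d=U(\g)(U(\g)_{\le d}v_\lambda\otimes v_\mu)$. The space
$U(\g)_{\le d}v_\lambda=U^-_{\le d}v_\lambda$ is stable under $\h\oplus\n^+$.
Therefore
$$V_d=U^-\bigl(U^-_{\le d}v_\lambda\otimes v_\mu\bigr).$$
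The submodule $\phi(V_d)$ is non-zero exactly when it contains $v_\nu$. As
$\nu$ is the highest weight of $V(\nu)$, this happens exactly when
$v_\nu\in\phi(U^-_{\le d}v_\lambda\otimes v_\mu)$. This proves (b), and (c)
follows by complete reducibility.
\end{proof}

Suppose that $\mu_i\ge n$ for all $i$. Then $S$ is dual to
$V(\lambda)_{\lambda-\beta}$, and
\begin{equation}\label{eq:PBW}
c_{\lambda\mu}^\nu(t)=\sum_d\dim\bigl(U^-_{\le d}v_\lambda/
U^-_{\le d-1}v_\lambda\bigr)_{\lambda-\beta}\,t^d .
\end{equation}
If also $\lambda_i\ge n$ for all $i$, then $S=(U^-_\beta)^*$, and
$c_{\lambda\mu}^\nu(t)=P_\beta(t)$ by the PBW theorem.

Let $\sigma$ be the anti-automorphism of $\g$ which fixes $\h$ and exchanges
$e_i$ with $f_i$. By \cite[Theorem 11.7]{Kac90}, the form $(\sigma(y)|y')$ is
positive definite on the real Lie algebra generated by the $f_i$. Choose an
orthonormal basis $\{y_a\}$ of this real Lie algebra consisting of root
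vectors. The Casimir tensor is
$$\Omega=\sum_a\sigma(y_a)\otimes y_a+\Omega_\h+\sum_ay_a\otimes\sigma(y_a),
\qquad\Omega_\h\in\h\otimes\h .$$
For $\xi,\xi'\in(U^-_\beta)^*$ put
$$B_d(\xi,\xi')=\frac1{d!}\sum_{a_1,\dots,a_d}
\xi(y_{a_1}\cdots y_{a_d})\,\xi'(y_{a_1}\cdots y_{a_d}),$$
where the sum runs over the finitely many products of weight $-\beta$.

\begin{Lem}\label{lem:B}
The form $B_d$ induces a non-degenerate form on $S^d/S^{d+1}$, which is
positive definite on the real points.
\end{Lem}

\begin{proof}
The spaces $S^d$ are defined over $\RR$, and $B_d(S^{d+1},\,\cdot\,)=0$. If
$\xi\in S^d$ is real, then $B_d(\xi,\xi)$ is a sum of squares. It is zero only
if $\xi$ kills every $y_{a_1}\cdots y_{a_d}$, that is, only if
$\xi\in S^{d+1}$.
\end{proof}

\section{Quantum groups and the Drinfeld category}

Put $\OO=\C[[\hbar]]$, $\KK=\C((\hbar))$, $q=e^{\hbar/2}$ and $q_i=q^{s_i}$.
A bar will denote reduction modulo $\hbar$. Let $U_\hbar(\g)$ be the quantum
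group over $\OO$, with generators $E_i$, $F_i$, $\h$ and coproduct
$$\Delta(E_i)=E_i\otimes q_i^{h_i}+1\otimes E_i,\qquad
\Delta(F_i)=F_i\otimes1+q_i^{-h_i}\otimes F_i .$$
Let $\UU_\beta$ be the $\OO$-span of the elements
$F_\ii=F_{i_n}\cdots F_{i_1}$ with $\ii\in I^\beta$. Let $\omega$ be the
algebra isomorphism from the negative half to the positive half with
$\omega(F_i)=E_i$. We use the same letter for its reduction.

The following facts are standard; see \cite[Chapters 1, 4, 32, 33]{Lus93} and
\cite{EK08}. The module $\UU_\beta$ is free, and
$\UU_\beta/\hbar\UU_\beta=U^-_\beta$. The formula
\begin{equation}\label{eq:form}
(F_\ii,F_\jj)=\frac{M_{\ii\jj}(q)}{\prod_{k=1}^n(q_{i_k}-q_{i_k}^{-1})}
\end{equation}
defines a non-degenerate symmetric $\KK$-valued form on $\UU_\beta$, which is
Lusztig's form up to normalization. If $\{u_r\}$ and $\{u^r\}$ are dual bases
of $\KK\otimes\UU_\beta$, the universal $R$-matrix is
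\begin{equation}\label{eq:R}
\cR=q^{\Omega_\h}\sum_\beta\Theta_\beta,\qquad
\Theta_\beta=\sum_r\omega(u_r)\otimes u^r .
\end{equation}
We denote the inverse form on $\UU_\beta^*=\Hom_\OO(\UU_\beta,\OO)$ by
$$G(\xi,\xi')=\sum_r\xi(u^r)\,\xi'(u_r).$$

The \emph{Drinfeld category} $\mathcal D$ has as objects the modules
$W[[\hbar]]$, where $W$ lies in the category $\mathcal O$ of $\g$. Its braiding
is the flip composed with $e^{\hbar\Omega/2}$. Its associativity constraint is
$\Phi(\hbar\Omega_{12},\hbar\Omega_{23})$, where $\Phi$ is a Drinfeld
associator. We shall use only that $\Phi$ is a power series in two
non-commuting variables with constant term $1$.

\begin{Thm}[{\cite{Dr90}, \cite[\S4]{EK08}}]\label{thm:EK}
There is an $\OO$-linear braided tensor functor from $\mathcal D$ to the
category of $U_\hbar(\g)$-modules braided by $\cR$, which is the identity on
the underlying $\h^*$-graded $\OO$-modules. Modulo $\hbar$, the action of
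$U_\hbar(\g)$ is the given action of $\g$, and the tensor structure is the
identity.
\end{Thm}

We write $W_\hbar$ for the image of $W[[\hbar]]$. Let
$\iota\colon V(\lambda+\mu)\to V$ be the embedding which sends
$v_{\lambda+\mu}$ to $v_\lambda\otimes v_\mu$, and let $\phi\in H$. The functor
and its tensor structure give homomorphisms
$$V(\lambda+\mu)_\hbar\xrightarrow{\ \iota_\hbar\ }
V(\lambda)_\hbar\otimes V(\mu)_\hbar\xrightarrow{\ \phi_\hbar\ }V(\nu)_\hbar$$
which reduce to $\iota$ and $\phi$. Define $\xi_\phi^\hbar\in\UU_\beta^*$ by
$\phi_\hbar(uv_\lambda\otimes v_\mu)=\xi_\phi^\hbar(u)v_\nu$. It reduces to
$\xi_\phi$.

Let $\JJ\subset\UU_\beta$ be the $\OO$-span of the $F_\ii$ with $\ii$
forbidden, and let $\bS\subset\UU^*_\beta$ be its annihilator.

\begin{Lem}\label{lem:flat}
If $\phi$ runs through a basis of $H$, then $\xi_\phi^\hbar$ runs through an
$\OO$-basis of $\bS$. Moreover, $\JJ$ is a direct summand of $\UU_\beta$.
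\end{Lem}

\begin{proof}
For weight reasons, $F_i^{\lambda_i+1}v_\lambda=0$ and
$F_i^{\mu_i+1}v_\mu=0$. For weight vectors $x$ and $y$, the coproduct shows
that $F_ix\otimes y$ is a multiple of $x\otimes F_iy$ modulo the image of
$F_i$. Hence $F_i^{\mu_i+1}x\otimes v_\mu$ lies in that image. In weight $\nu$
the image of $F_i$ is killed by $\phi_\hbar$. Thus $\xi_\phi^\hbar\in\bS$.

Since $\UU_\beta^*/\bS$ is torsion-free, reduction embeds $\bS/\hbar\bS$ in
$S$. The first assertion now follows from Lemma~\ref{lem:classical}(a) and
Nakayama's lemma. The module $\UU_\beta/\JJ$ therefore has rank $\dim S$. Its
reduction $U^-_\beta/J$ also has dimension $\dim S$, so it is free.
\end{proof}

\section{Monodromy and the fusion filtration}

\subsection{The order of the monodromy}
For $\phi\in H$ and $W=V(\eta)$ with $\eta\in P^+$, consider
$$T_W(\phi)=(1\otimes\phi_\hbar)\circ(\cR_{21}\cR\otimes1)\circ
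(1\otimes\iota_\hbar)\colon\
W_\hbar\otimes V(\lambda+\mu)_\hbar\longrightarrow W_\hbar\otimes V(\nu)_\hbar.$$

\begin{Thm}\label{thm:mon}
We have $\phi(V_{d-1})=0$ if and only if $T_W(\phi)$ is divisible by $\hbar^d$
for every $W$. In that case
\begin{equation}\label{eq:lead}
T_W(\phi)\equiv\frac{\hbar^d}{d!}\,(1\otimes\phi)\,\Omega_{12}^{\,d}\,
(1\otimes\iota)\pmod{\hbar^{d+1}}.
\end{equation}
\end{Thm}

It will be proved together with the following statement about the form $G$.

\begin{Prop}\label{prop:key}
Suppose that $\phi(V_{d-1})=0$. Then, for every $\zeta\in\UU_\beta^*$,
$$G(\xi^\hbar_\phi,\zeta)\in
(-1)^{n-d}\,\hbar^d\,B_d(\xi_\phi,\bar\zeta)+\hbar^{d+1}\OO .$$
\end{Prop}

Note that $\zeta$ is not required to lie in $\bS$.

\subsection{Proof of Theorem~\ref{thm:mon} and Proposition~\ref{prop:key}}

\begin{Lem}\label{lem:chords}
If $\phi(V_{d-1})=0$, then \eqref{eq:lead} holds for every $W$.
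\end{Lem}

\begin{proof}
By Theorem~\ref{thm:EK}, the map $T_W(\phi)$ is obtained from
$$T=(1\otimes\phi)\;\Phi(\hbar\Omega_{12},\hbar\Omega_{23})\;
e^{\hbar\Omega_{12}}\;\Phi(\hbar\Omega_{12},\hbar\Omega_{23})^{-1}\;
(1\otimes\iota)$$
by composing on both sides with isomorphisms congruent to the identity. So it
is enough to prove the congruence for $T$.

The image of $1\otimes\iota$ is $W\otimes V_0$. By the definition of the
filtration,
$$\Omega_{12}(W\otimes V_k)\subset W\otimes V_{k+1}.$$
The operator $2\Omega$ on $V$ differs by a scalar from the generalized Casimir
operator of the diagonal action. Hence it preserves every $\g$-submodule, and
$$\Omega_{23}(W\otimes V_k)\subset W\otimes V_k.$$
The coefficient of $\hbar^m$ in $\Phi e^{\hbar\Omega_{12}}\Phi^{-1}$ is a
linear combination of words of length $m$ in $\Omega_{12}$ and $\Omega_{23}$.
By the two inclusions, a word contributes to $T$ only if it contains
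$\Omega_{12}$ at least $d$ times. Thus there is no contribution for $m<d$, and
only $\Omega_{12}^{\,d}$ contributes for $m=d$. Its coefficient is the
coefficient of $x^d$ in $\Phi(x,0)e^x\Phi(x,0)^{-1}=e^x$, namely $1/d!$.
\end{proof}

Next we express $G$ as a matrix coefficient of the monodromy. Let $v_\eta^*$
be the functional which takes the coefficient of $v_\eta$, and define $v_\nu^*$
in the same way.

\begin{Lem}\label{lem:coeff}
Let $W=V(\eta)$ with $\eta_i\ge n$ for all $i$, and let
$\zeta\in\UU_\beta^*$. There is a vector $w\in W_\hbar$ of weight $\eta-\beta$
such that $\omega(u)w=\zeta(u)v_\eta$ for all $u\in\UU_\beta$. For this vector,
$$(v_\eta^*\otimes v_\nu^*)\,T_W(\phi)\,(w\otimes v_{\lambda+\mu})
=\epsilon\,G(\xi_\phi^\hbar,\zeta)\qquad\text{with }\epsilon\in1+\hbar\OO .$$
\end{Lem}

\begin{proof}
Consider the pairing $(u,w)\mapsto v_\eta^*(\omega(u)w)$ between $U^-_\beta$
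and $W_{\eta-\beta}$. Its right kernel is zero because $W$ is irreducible. The
two spaces have the same dimension because $\eta_i\ge n$. Hence the pairing is
perfect, and so is its deformation over $\OO$. This gives $w$.

Apply $\cR_{21}\cR$ to $w\otimes v_\lambda$ and take the coefficient of
$v_\eta$ in the first factor. Every term of $\cR_{21}$ other than
$q^{\Omega_\h}$ lowers the weight of the first factor, and so does not
contribute. In $\cR$, only the term $\Theta_\beta$ raises $w$ to the weight
$\eta$. By \eqref{eq:R},
$$(v_\eta^*\otimes1)\,\cR_{21}\cR\,(w\otimes v_\lambda)
=q^{2(\eta|\lambda-\beta)}\sum_r\zeta(u_r)\,u^rv_\lambda .$$
Now tensor with $v_\mu$ and apply $\phi_\hbar$. The assertion follows, since
$\iota_\hbar(v_{\lambda+\mu})\in(1+\hbar\OO)\,v_\lambda\otimes v_\mu$.
\end{proof}

We can now prove Proposition~\ref{prop:key}. Choose $W$ and $w$ as in
Lemma~\ref{lem:coeff}. By the two lemmas, $G(\xi_\phi^\hbar,\zeta)$ lies in
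$\hbar^d\OO$, and its coefficient of $\hbar^d$ is
\begin{equation}\label{eq:coef}
\frac1{d!}\,(v_\eta^*\otimes v_\nu^*\phi)\,\Omega_{12}^{\,d}\,
(\bar w\otimes v_\lambda\otimes v_\mu).
\end{equation}
Expand $\Omega_{12}^{\,d}$. In each term a product $x_1\cdots x_d$ of elements
of $\g$ acts on $v_\lambda$. If some $x_k$ lies in $\h\oplus\n^+$, then moving
it to the right shows that
$x_1\cdots x_dv_\lambda\in U(\g)_{\le d-1}v_\lambda$. In this case
$x_1\cdots x_dv_\lambda\otimes v_\mu\in V_{d-1}$, and the term is killed by
$\phi$. Hence \eqref{eq:coef} equals
$$\frac1{d!}\sum_{a_1,\dots,a_d}
v_\eta^*\bigl(\sigma(y_{a_1})\cdots\sigma(y_{a_d})\bar w\bigr)\,
\xi_\phi(y_{a_1}\cdots y_{a_d}).$$
For a root vector $y\in\n^-$ of height $k$ we have
$\sigma(y)=(-1)^{k-1}\omega(y)$, because $\sigma$ reverses brackets and
$\omega$ preserves them. The first factor in the sum is therefore
$(-1)^{n-d}\bar\zeta(y_{a_1}\cdots y_{a_d})$. This proves
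Proposition~\ref{prop:key}.

It remains to prove the converse in Theorem~\ref{thm:mon}. Suppose that
$\phi(V_{d-1})\ne0$. Then $\xi_\phi\in S^e\setminus S^{e+1}$ for some $e<d$.
By Lemma~\ref{lem:B} and Proposition~\ref{prop:key}, there is a $\zeta$ such
that $G(\xi_\phi^\hbar,\zeta)$ has order exactly $e$. By Lemma~\ref{lem:coeff},
some $T_W(\phi)$ is not divisible by $\hbar^d$. \qed

\section{The Jantzen filtration}

Proposition~\ref{prop:key} with $d=0$ shows that $G$ is $\OO$-valued on $\bS$.
The $d$-th step of its \emph{Jantzen filtration} is the image in
$S=\bS/\hbar\bS$ of $\{\xi\in\bS\mid G(\xi,\bS)\subset\hbar^d\OO\}$. The
reduction of $\hbar^{-d}G$ defines a form on the $d$-th layer.

\begin{Thm}\label{thm:jantzen}\hfill
\begin{enumerate}[{\rm(a)}]
\item The Jantzen filtration of $G|_\bS$ is $(S^d)_{d\ge0}$, and the form on
$S^d/S^{d+1}$ is $(-1)^{n-d}B_d$.
\item If $\hbar^{d_1},\dots,\hbar^{d_c}$ are the elementary divisors of
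$G|_\bS$, then $c_{\lambda\mu}^\nu(t)=\sum_rt^{d_r}$.
\item Let $\bS^\perp=\{\zeta\in\UU_\beta^*\mid G(\bS,\zeta)=0\}$. Then
$\UU_\beta^*=\bS\oplus\bS^\perp$ as $\OO$-modules.
\end{enumerate}
\end{Thm}

\begin{proof}
Choose a basis $\phi_1,\dots,\phi_c$ of $H$ and integers
$d_1\le\dots\le d_c$ such that, for each $d$, the $\xi_{\phi_r}$ with
$d_r\ge d$ form a basis of $S^d$. By Lemma~\ref{lem:flat}, the elements
$\xi_r=\xi_{\phi_r}^\hbar$ form a basis of $\bS$. By
Proposition~\ref{prop:key}, their Gram matrix has the form
$$\bigl(G(\xi_r,\xi_s)\bigr)_{r,s}=D\,Y,\qquad
D=\diag(\hbar^{d_1},\dots,\hbar^{d_c}),$$
where $Y$ has entries in $\OO$ and
$\bar Y_{rs}=(-1)^{n-d_r}B_{d_r}(\xi_{\phi_r},\xi_{\phi_s})$. This entry is
zero if $d_s>d_r$. So $\bar Y$ is block triangular, and its diagonal blocks are
invertible by Lemma~\ref{lem:B}. Hence $Y$ is invertible over $\OO$. Together
with Lemma~\ref{lem:classical}(c), this proves (b).

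An element $\xi=\sum_rx_r\xi_r$ satisfies $G(\xi,\bS)\subset\hbar^d\OO$ if and
only if $x_r\hbar^{d_r}\in\hbar^d\OO$ for all $r$. The reductions of these
elements form $S^d$, and the forms on the layers are the diagonal blocks of
$\bar Y$. This proves (a).

Finally, let $\zeta\in\UU_\beta^*$ and let $b$ be the column vector with
entries $G(\xi_r,\zeta)$. By Proposition~\ref{prop:key}, $D^{-1}b$ has entries
in $\OO$. The same is then true of $x=Y^{-1}D^{-1}b$, and
$\zeta-\sum_sx_s\xi_s\in\bS^\perp$. Since $G|_\bS$ is non-degenerate,
$\bS\cap\bS^\perp=0$. This proves (c).
\end{proof}

\section{Graded multiplicities}

By the elementary divisors of a matrix at $q=1$ we mean its non-zero elementary
divisors over the local ring $\C[q]_{(q-1)}$. They may be computed over the
completion $\OO$, in which $q-1$ is a unit multiple of $\hbar$.

\subsection{The matrix of forbidden words}

\begin{Thm}\label{thm:words}
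Let $m_k$ be the number of elementary divisors $(q-1)^k$ at $q=1$ of the matrix
$(M_{\ii\jj}(q))$, where $\ii$ and $\jj$ run through the forbidden words in
$I^\beta$. Then
$$c_{\lambda\mu}^\nu(t)=P_\beta(t)-\sum_km_k\,t^{n-k}.$$
\end{Thm}

\begin{proof}
Apply Theorem~\ref{thm:jantzen}(b) with the same $\beta$ and with two highest
weights so large that no word is forbidden and the weight $\nu$ is dominant. It
shows that the exponents of the elementary divisors of $G$ on $\UU_\beta^*$
have generating function $P_\beta(t)$. By parts (b) and (c) for the given
$\lambda$ and $\mu$, the exponents on $\bS^\perp$ have generating function
$P_\beta(t)-c_{\lambda\mu}^\nu(t)$.

By Lemma~\ref{lem:flat}, $\JJ$ is the annihilator of $\bS$ in $\UU_\beta$.
Dualizing the orthogonal decomposition in Theorem~\ref{thm:jantzen}(c)
identifies $\JJ$ with $(\bS^\perp)^*$. It identifies the form \eqref{eq:form}
on $\JJ$ with the inverse of $G|_{\bS^\perp}$.

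The denominator in \eqref{eq:form} depends only on $\beta$ and is a unit
multiple of $\hbar^n$. Thus the form $(F_\ii,F_\jj)\mapsto M_{\ii\jj}(q)$ on
$\JJ$ has one elementary divisor $\hbar^{n-d}$ for each elementary divisor
$\hbar^d$ of $G|_{\bS^\perp}$. The free $\OO$-module on the forbidden words
surjects onto $\JJ$, and this surjection splits. So the matrix in the statement
has the same non-zero elementary divisors.
\end{proof}

\subsection{The Khovanov-Lauda-Rouquier algebra}
Let $R(\beta)$ be a Khovanov-Lauda-Rouquier algebra for $\g$ over any field
\cite{KL09,KL11,R08}. It has idempotents $e(\ii)$ for $\ii\in I^\beta$ and an
anti-involution $\psi$ fixing the generators. Let $\cL$ be the set of self-dual
graded simple modules, up to isomorphism. Let $P_L$ be the projective cover of
$L\in\cL$, and let $[\Proj R(\beta)]$ be the Grothendieck group of finitely
generated graded projective modules. We use the following results.
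\begin{enumerate}[(i)]
\item The graded dimension of $e(\jj)R(\beta)e(\ii)$ is
$M_{\ii\jj}(q)/\prod_k(1-q_{i_k}^2)$. There is a graded automorphism of
$R(\beta)$ which reverses the words $\ii$ \cite{KL09,KL11,R08}.
\item The assignment $[R(\beta)e(\ii)]\mapsto F_\ii$ identifies
$[\Proj R(\beta)]$ with the weight space of Lusztig's integral form. The
$[P_L]$ form a basis, and $\dim_q(P_L^\psi\otimes_{R(\beta)}L')=\delta_{LL'}$
\cite{KL09,KL11}.
\item For the cyclotomic quotient $R^\lambda(\beta)$, the natural map
$[\Proj R(\beta)]\to[\Proj R^\lambda(\beta)]$ is identified with
$u\mapsto uv_\lambda$. This is the theorem of Kang and Kashiwara
\cite[Theorem 6.2 and its proof]{KK12}.
\end{enumerate}

The graded Cartan matrix $C(q)$ has entries
$\dim_q(P_L^\psi\otimes_{R(\beta)}P_{L'})$. They are rational functions by (i)
and (ii). Put
$$\cL_{\lambda\mu}=\{L\in\cL\mid e(\ii)L=0\text{ for every forbidden word }\ii\},$$
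and let $X(q)$ be the principal submatrix of $C(q)^{-1}$ indexed by
$\cL_{\lambda\mu}$.

\begin{Thm}\label{thm:KLR}
The matrix $X(q)$ is non-singular, and its entries are regular at $q=1$. If its
elementary divisors at $q=1$ are $(q-1)^{d_1},\dots,(q-1)^{d_c}$, then
$$c_{\lambda\mu}^\nu(t)=t^{d_1}+\dots+t^{d_c}.$$
\end{Thm}

\begin{proof}
Non-zero quantum integers are units in $\OO$. So by (ii) the $[P_L]$ form an
$\OO$-basis of $\UU_\beta$. The dual basis $\{\xi_L\}$ is given by
$\xi_L(F_\ii)=\dim_qe(\ii)L$.

The kernel of the map in (iii) is spanned by the $[P_L]$ for which $L$ is not
an $R^\lambda(\beta)$-module. Over $\KK$, this kernel is also spanned by the
$F_\ii$ such that $\ii$ begins with $\lambda_i+1$ letters $i$ for some $i$.
Apply the same statement to $\mu$ and reverse the words. It follows that
$\KK\otimes\JJ$ is spanned by a subset of the basis $\{[P_L]\}$. Hence $\bS$ is
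spanned by those $\xi_L$ which it contains, namely by the $\xi_L$ with
$L\in\cL_{\lambda\mu}$.

By (i), $C(q)$ is the Gram matrix in the basis $\{[P_L]\}$ of the form
\eqref{eq:form} divided by $(-1)^n\prod_kq_{i_k}$. Therefore
\begin{equation}\label{eq:X}
X(q)=(-1)^n\Bigl(\prod_kq_{i_k}\Bigr)
\bigl(G(\xi_L,\xi_{L'})\bigr)_{L,L'\in\cL_{\lambda\mu}},
\end{equation}
and Theorem~\ref{thm:jantzen}(b) applies.
\end{proof}

\begin{Cor}\label{cor:sig}
Order the exponents so that $d_1\le\dots\le d_c$.
\begin{enumerate}[{\rm(a)}]
\item For real $q>1$ close to $1$, the signature of $X(q)$ is
$c_{\lambda\mu}^\nu(-1)$. If $\lambda=\mu$, it equals
$[\operatorname{Sym}^2V(\lambda):V(\nu)]-[\bigwedge^2V(\lambda):V(\nu)]$.
\item The sum $d_1+\dots+d_k$ is the least order of vanishing at $q=1$ of a
principal $k\times k$ minor of $X(q)$.
\end{enumerate}
\end{Cor}

\begin{proof}
Over the discrete valuation ring $\RR[q]_{(q-1)}$, the symmetric matrix $X(q)$
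is congruent to $\diag(\epsilon_r(q)(1-q)^{d_r})$ with units $\epsilon_r$. By
\eqref{eq:X} and Theorem~\ref{thm:jantzen}(a), the numbers $\epsilon_r(1)$ with
$d_r=d$ are the diagonal entries of a positive multiple of $B_d$ in a real
orthogonal basis of $S^d/S^{d+1}$. They are positive by Lemma~\ref{lem:B}. This
gives the signature.

If $\lambda=\mu$, the flip fixes $V_0$ pointwise. It conjugates $x\otimes1$
into $1\otimes x$, which equals $-x\otimes1$ modulo the diagonal action. So it
acts on $V_d/V_{d-1}$ by $(-1)^d$, and (a) follows.

The sum $d_1+\dots+d_k$ is the least order of any $k\times k$ minor. For $q<1$
close to $1$, the matrix $X(q)$ is positive definite. Then the minor with rows
$A$ and columns $A'$ satisfies
$(\det X_{A,A'})^2\le\det X_{A,A}\det X_{A',A'}$. Hence the least order is
attained by a principal minor.
\end{proof}

\begin{Ex}
Let $\g=\mathfrak{sl}_3$ and $\beta=\alpha_1+\alpha_2$. Then
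$P_\beta(t)=t+t^2$ and
$$M(q)=\begin{pmatrix}1&q\\q&1\end{pmatrix},\qquad
C(q)^{-1}=(1-q^2)\begin{pmatrix}1&-q\\-q&1\end{pmatrix}.$$
For $\lambda=\mu=\beta$ no word is forbidden. The elementary divisors of
$C(q)^{-1}$ are $q-1$ and $(q-1)^2$, so the adjoint module occurs in its fusion
square in degrees $1$ and $2$. If $\lambda$ and $\mu$ are the first and second
fundamental weights, then only $(1,2)$ is forbidden. Theorem~\ref{thm:words}
gives $(t+t^2)-t^2=t$, in agreement with $X(q)=(1-q^2)$.
\end{Ex}

Finally, fix $\lambda$ and $\beta$, and take $\mu$ large. The proof of
Theorem~\ref{thm:KLR} shows that $\cL_{\lambda\mu}$ is then the set of simple
$R^\lambda(\beta)$-modules. By \eqref{eq:PBW} we obtain the graded character of
the PBW filtration.

\begin{Cor}\label{cor:PBW}
The dimension of
$\bigl(U^-_{\le d}v_\lambda/U^-_{\le d-1}v_\lambda\bigr)_{\lambda-\beta}$ is
the number of elementary divisors $(q-1)^d$ at $q=1$ of the principal submatrix
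of $C(q)^{-1}$ indexed by the simple $R^\lambda(\beta)$-modules.
\end{Cor}

\end{document}
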